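\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\SetAlgorithmName{Mechanism}{mechanism}{List of Mechanisms}
\newtheorem{observation}{Observation}
\def\eps{\varepsilon}
\def\Top{\mathrm{Top}}
\newcommand{\topc}{{\sc TopCells}}
\newcommand{\wind}{{\sc Windows}}
\newcommand{\extra}{{\sc OneExtra}}

\begin{document}

\title{Deterministic Strategyproof Facility Location\\ for All Symmetric Norms at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In $k$-Facility Location games, a mechanism without payments places facilities for $n$ agents, each of whom wants a facility near her privately known location. Deterministic strategyproof mechanisms are very weak here. On the line, their approximation ratio for the social cost is linear in $n$ for $k=2$ and, under anonymity, unbounded for $k\ge3$. We show that these barriers disappear on all instances if the mechanism may open more facilities than the optimum. Our main result is a deterministic, anonymous and \emph{group strategyproof} mechanism on the line that opens $O(k\log(2n/k))$ facilities and is at least as good as every placement of $k$ facilities, \emph{simultaneously for every symmetric norm} of the agent costs. This includes the social cost, the maximum cost and all $L_p$ norms. The number of facilities is asymptotically optimal for this guarantee, even for algorithms that ignore incentives and may lose a constant factor. We obtain the same guarantee with a deterministic strategyproof mechanism in every metric space of bounded doubling dimension. Finally, we show that $k+1$ facilities on the line suffice for a deterministic strategyproof $12$-approximation of the maximum cost.
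\end{abstract}

\pagestyle{plain}

\section{Introduction}

We study \emph{$k$-Facility Location games}. An authority collects the locations of $n$ agents and then decides where to build public facilities. The \emph{connection cost} of an agent is her distance to the closest facility, and she will misreport her location if this reduces her cost. No payments are allowed. The authority needs a \emph{strategyproof} mechanism, under which no misreport is profitable, or better a \emph{group strategyproof} one, under which no joint misreport is profitable to all its participants. The outcome is usually evaluated by the sum of the connection costs (the \emph{social cost}) or by their maximum.

This is the problem with which Procaccia and Tennenholtz \cite{PT} introduced approximate mechanism design without money. For deterministic mechanisms and several facilities, the known answers are mostly negative. On the line, the best approximation ratio for the social cost with two facilities is $n-2$ \cite{FT14,LSWZ,PT}. With $k\ge3$ facilities, no anonymous mechanism has a bounded ratio. On a star with three rays, no mechanism has a bounded ratio even for $k=2$ \cite{FT14}.

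Randomization gives constant ratios for $k=2$ \cite{LSWZ,MP} and, on the line, for $k=3$ \cite{AMS,Jia}. For general $k$ on the line, the best group strategyproof mechanism that we know of is the randomized Equal Cost mechanism, whose ratio for the social cost is $n$ \cite{FT16}.

\smallskip\noindent{\bf Extra Facilities in Place of Stability.}
Fotakis and Patsilinakos \cite{FP} asked how the impossibility result of \cite{FT14} can be circumvented, and proposed to restrict the instances. On $5$-perturbation stable instances on the line, they obtained a deterministic ratio of $(n-2)/2$ and a randomized ratio of $2$. Their mechanisms open no facility at all if the reports fail a cluster-separation test.

We pursue the same goal through resource augmentation. We allow all instances and all misreports, and every agent may use any open facility. In return, the mechanism may open more than $k$ facilities, while the benchmark remains the optimum with $k$.

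Additional facilities do not obviously help. Any choice of where to spend them can be manipulated, and an agent may also gain by moving a facility that was opened for someone else. Fixed grids and fixed quantiles avoid these problems, but their ratio is unbounded, because an optimal cluster may be arbitrarily narrow and may contain a single agent.

\smallskip\noindent{\bf Contributions and Techniques.}
Our main result (Theorem~\ref{thm:line}) is the deterministic group strategyproof mechanism \topc\ for the line. It opens $O(k\log(2n/k))$ facilities, and its cost is at most the optimal cost with $k$ facilities under every symmetric norm. The mechanism does not need to know the objective. Any algorithm with a constant ratio for all symmetric norms needs $\Omega(k\log(n/k))$ facilities (Proposition~\ref{pr:lower}). So, for this guarantee, determinism and group strategyproofness together cost only a constant factor in the number of facilities.

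\topc\ repeatedly halves the most populated dyadic intervals, at most $4k$ of each length. An agent can gain only if her own interval gets halved. A coalition cannot increase the population of all its members' intervals, so it has to weaken their competitors. We rank the intervals so that this always fails for some member.

In Section~\ref{s:doubling}, we obtain the same cost guarantee, with individual strategyproofness, in every metric space of bounded doubling dimension (Theorem~\ref{thm:doubling}). This includes the plane, the circle and the star of \cite{FT14}. Whether a point may receive a facility depends on the \emph{number} of agents near it and on the \emph{locations} of the agents far from it. A nearby agent cannot help the point to qualify. A distant agent can, but then a point closer to her has already qualified.

To the best of our knowledge, these are the first deterministic strategyproof mechanisms for general $k$ with a constant ratio for the social cost and only a logarithmic increase in the number of facilities. Since they are deterministic, their incentive properties hold for any increasing cost function of the distance.

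In Section~\ref{s:extra}, we consider the smallest possible augmentation. The mechanism \extra\ opens $k+1$ facilities on the line, and has ratio $12$ for the maximum cost and $6n$ for the social cost (Theorem~\ref{thm:extra}). Thus a linear guarantee, as in \cite{FP}, is available on all instances at the price of one facility.

All our positive results use more than $k$ facilities. By \cite{FT14}, this is unavoidable for deterministic anonymous mechanisms when $k\ge3$. We do not know whether the logarithmic factor is necessary for the social cost alone, or whether the assumption of bounded dimension can be removed.

\subsection{Other Related Work}

Other forms of augmentation have been studied for strategyproof location problems. Caragiannis et al.\ \cite{CFFHT} increase the capacities of given facilities, and Gomes et al.\ \cite{GKSS} enlarge the space in which a facility may be placed. Winner-imposing mechanisms \cite{FT13} restrict which facility an agent may use, and achieve a randomized ratio of $4k$.

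Without incentives, the use of additional facilities to approximate many objectives at once goes back to Kumar and Kleinberg \cite{KK} (see also \cite{GM,GGKT}). Proposition~\ref{pr:lower} is a version of the examples in that literature, and we claim no novelty for it. Refining heavily populated dyadic cells is a standard technique for coresets \cite{FS}, and nested nets are a standard tool for doubling metrics \cite{KL}. Our contribution is to build such structures in a way that the agents cannot manipulate.

\section{Notation, Definitions and Preliminaries}

\noindent{\bf Instances and Mechanisms.}
We fix a metric space $(V,d)$ and integers $n>k\ge2$. Except in Section~\ref{s:doubling}, $V$ is the real line. An \emph{instance} is a tuple $\vec x=(x_1,\ldots,x_n)\in V^n$. A deterministic \emph{mechanism} $M$ maps each instance to a finite nonempty set $M(\vec x)\subseteq V$ of facilities. It is \emph{anonymous} if permuting the reports leaves this set unchanged. We write $d(z,F)=\inf_{p\in F}d(z,p)$. Logarithms are to base $2$, and a \emph{scale} is a number $2^j$ with $j\in\mathbb Z$.

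\smallskip\noindent{\bf Strategyproofness.}
$M$ is \emph{group strategyproof} if for every $\vec x$, every nonempty coalition $T$, and every $\vec y$ that agrees with $\vec x$ outside $T$, some $i\in T$ has $d(x_i,M(\vec x))\le d(x_i,M(\vec y))$. It is \emph{strategyproof} if this holds whenever $|T|=1$.

\smallskip\noindent{\bf Symmetric Norms.}
The \emph{cost vector} of a facility set $F$ is $c(\vec x,F)=(d(x_i,F))_{i=1}^n$. A norm on $\mathbb R^n$ is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. For a nonnegative vector $v$, let $\Top_t(v)$ be the sum of its $t$ largest entries. So $\Top_1$ is the maximum cost and $\Top_n$ is the social cost.

\begin{definition}
A set $F$ is \emph{$\rho$-dominating} for $\vec x$ if
\[\Top_t(c(\vec x,F))\le\rho\,\Top_t(c(\vec x,S))\]
for all $t\in\{1,\ldots,n\}$ and all nonempty $S\subseteq V$ with $|S|\le k$. A mechanism is $\rho$-dominating if its outcome is $\rho$-dominating for every instance.
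\end{definition}

By Ky Fan's dominance theorem \cite{Fan}, nonnegative vectors satisfy $\Top_t(v)\le\Top_t(w)$ for all $t$ if and only if $\|v\|\le\|w\|$ for all symmetric norms. Hence a $\rho$-dominating mechanism has approximation ratio at most $\rho$, against the optimum with $k$ facilities, for all symmetric norms at once.

For a nonnegative vector $v$, we let $u_v(r)=|\{i:v_i>r\}|$. The identity $\Top_t(v)=\int_0^\infty\min\{t,u_v(r)\}\,dr$ gives the following.

\begin{observation}\label{obs:tail}
Let $a>0$ and $r_0\ge0$. If $u_v(r)\le2u_s(r/a)$ for all $r>r_0$, then $\Top_t(v)\le t\,r_0+2a\,\Top_t(s)$ for all $t$.
\end{observation}

\noindent{\bf Cells.}
A \emph{cell} is an interval $I=[aR,(a+1)R)$, where $a\in\mathbb Z$ and $R=|I|$ is a scale. Each cell has two \emph{halves}, of which it is the \emph{parent}. Any two cells are nested or disjoint. We let $n_{\vec x}(I)$ be the number of agents in $I$, and call $I$ \emph{occupied} if this number is positive.

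\section{A Group Strategyproof Mechanism for All Symmetric Norms}
\label{s:line}

We fix $\eps\in(0,1]$. Let $B=4k$, let $h=\lceil\log(n/k)\rceil$, and let $q$ be the smallest power of two with $q\ge6/\eps$.

Given an instance, we order all cells as follows. A cell \emph{outranks} another if it contains more agents. Ties are broken in favor of the longer cell, and then of the cell further left. In particular, a cell outranks every cell properly contained in it.

\begin{definition}
An occupied cell $I$ is \emph{split} if
\begin{description}
\item[(S1)] for every scale $R\ge|I|$, fewer than $B$ cells of length $R$ outrank $I$; and
\item[(S2)] fewer than $B$ cells of length $2^h|I|$ are occupied.
\end{description}
All other cells are \emph{unsplit}. The \emph{leaf} of an agent is the longest unsplit cell containing her, if there is one.
\end{definition}

The parent of a split cell is split, because it has a higher rank and because the number of occupied cells does not increase with their length. By (S1), at most $B$ cells of each length are split.

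If the agents occupy fewer than $B$ locations, every occupied cell is split and there are no leaves. Otherwise, let $R_0$ be the largest scale at which at least $B$ cells are occupied. Then (S2) says that $|I|>2^{-h}R_0$, and all occupied cells longer than $R_0$ are split. So every agent has a leaf, of length between $2^{-h}R_0$ and $R_0$. Distinct leaves are disjoint.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{An instance $\vec x$ on the line.}
\ForEach{agent $i$}{
\eIf{$i$ has a leaf $I$}{Divide $I$ into $q$ equal parts. Of the $q+1$ resulting endpoints, open a facility at the one nearest to $x_i$, breaking ties to the left.\;}{Open a facility at $x_i$.\;}}
\caption{\topc}\label{m:top}
\end{algorithm}

The next lemma shows that a cell can only be held back by cells that are themselves split.

\begin{lemma}\label{l:blockers}
Let $I$ be an occupied unsplit cell that satisfies (S2). Then $I$ is outranked by $B$ split cells of a common length $R\ge|I|$.
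\end{lemma}

\begin{proof}
Consider the scales $R\ge|I|$ at which at least $B$ cells outrank $I$. There is such a scale, since (S1) fails, and all of them are at most $R_0$. Choose the one whose $B$-th highest cell $H^*$ has the highest rank.

Let $H$ be any of the $B$ highest cells of this length. It outranks $I$, so it is occupied, and it satisfies (S2) because $I$ does. Suppose that $B$ cells of some length $R'\ge R$ outranked $H$. Then they would all outrank $H^*$, and hence $I$, contrary to the choice of $R$. So $H$ satisfies (S1).
\qed\end{proof}

\begin{theorem}\label{thm:line}
\topc\ (Mechanism~\ref{m:top}) is deterministic, anonymous, group strategyproof and $\eps$-dominating. It opens at most $8k(q+1)(h+1)=O(\eps^{-1}k\log(2n/k))$ facilities.
\end{theorem}

\begin{proof}
Anonymity is clear. If the true instance $\vec x$ has fewer than $B$ locations, all costs are zero and all claims hold. So we assume that $R_0$ is defined. Leaves have at most $h+1$ different lengths, and each leaf is a half of a split cell. Hence there are at most $2B(h+1)$ leaves, which gives the bound on the number of facilities.

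\smallskip\noindent{\em Group strategyproofness.}
Suppose that a coalition $T$ changes $\vec x$ to $\vec y$ and that all its members gain. Let $\mathcal L$ be the set of their leaves in $\vec x$.

We first show that every $I\in\mathcal L$ is split in $\vec y$. Suppose not. Then a facility of $\vec y$ in the interior of $I$ must be a division point of a leaf of $\vec y$ that contains $I$. Since $q$ is a power of two, it is also a division point of $I$. For an agent in $I$, any other facility is no closer than an endpoint of $I$. So the members of $T$ in $I$ do not gain, a contradiction.

Next, take a cell of length $R_0$ that is occupied in $\vec x$. It contains an agent outside $T$ or a leaf in $\mathcal L$. In both cases it is occupied in $\vec y$. So $\vec y$ also has at least $B$ occupied cells of length $R_0$. Since each $I\in\mathcal L$ is split in $\vec y$, we get $2^h|I|>R_0$. That is, each $I\in\mathcal L$ satisfies (S2) in $\vec x$.

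In $\vec x$, the union of the leaves in $\mathcal L$ contains all of $T$, so its population cannot increase. Hence the set
\[\mathcal L'=\{I\in\mathcal L: n_{\vec y}(I)\le n_{\vec x}(I)\}\]
is nonempty. Let $I$ be the member of $\mathcal L'$ with the lowest rank in $\vec y$. By Lemma~\ref{l:blockers}, there are $B$ cells of a common length $R\ge|I|$ that are split and outrank $I$ in $\vec x$. We show that each such cell $H$ still outranks $I$ in $\vec y$.
\begin{description}
\item[Case 1:] $n_{\vec y}(H)\ge n_{\vec x}(H)$. The claim follows from $n_{\vec y}(I)\le n_{\vec x}(I)$, since the tie-breaking rule is fixed.
\item[Case 2:] $n_{\vec y}(H)<n_{\vec x}(H)$. Since $H$ is split in $\vec x$, the leaves of its agents are properly contained in $H$. One of these leaves, $I'$, has $n_{\vec y}(I')<n_{\vec x}(I')$. It must contain a member of $T$, so $I'\in\mathcal L'$. In $\vec y$, the cell $H$ outranks $I'$, and $I'$ either equals or outranks $I$.
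\end{description}
Thus $I$ violates (S1) in $\vec y$, although it is split in $\vec y$. This is a contradiction.

\smallskip\noindent{\em Approximation.}
Fix a set $S$ of at most $k$ points, and let $s=c(\vec x,S)$. Let $\lambda_i$ be the length of the leaf of agent $i$. For scales $R'\ge R$, the points within distance $R/4$ of $S$ lie in at most $2k$ cells of length $R'$. Since $B=4k$, we have:
\begin{equation}\label{eq:witness}
\text{if $B$ cells of length $R'\ge R$ have at least $N$ agents each, then } u_s(R/4)\ge2kN.
\end{equation}

Let $R>2^{-h}R_0$ be a scale. An agent has $\lambda_i\ge R$ exactly when her cell of length $R$ is unsplit. Such a cell violates (S1), so by \eqref{eq:witness} it has at most $u_s(R/4)/(2k)$ agents. The agents with $s_i\le R/4$ lie in at most $2k$ cells of length $R$, and there are $u_s(R/4)$ other agents. Hence at most $2u_s(R/4)$ agents have $\lambda_i\ge R$.

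Applying this to the smallest scale larger than $r$, we get $u_\lambda(r)\le2u_s(r/4)$ for all $r\ge2^{-h}R_0$. By Observation~\ref{obs:tail},
\[\Top_t(\lambda)\le\frac{tk}{n}R_0+8\,\Top_t(s)\le\min\{t,k\}R_0+8\,\Top_t(s).\]
By \eqref{eq:witness} with $N=1$, we have $u_s(R_0/4)\ge2k$. So $\min\{t,k\}R_0\le4\,\Top_t(s)$, and $\Top_t(\lambda)\le12\,\Top_t(s)$. The cost of agent $i$ is at most $\lambda_i/(2q)\le\eps\lambda_i/12$, which completes the proof.
\qed\end{proof}

\section{A Strategyproof Mechanism for Doubling Metrics}
\label{s:doubling}

We now let $(V,d)$ have doubling dimension at most $\delta$. That is, every closed ball $\mathrm{Ball}(p,R)$ is covered by $2^\delta$ balls of radius $R/2$. We use the standard \emph{packing bound}: for $R\ge r$, a ball of radius $R$ contains at most $(4R/r)^\delta$ points with pairwise distances larger than $r$.

Let $\eps\in(0,1]$ and $\eta=\eps/36$. Independently of the reports, we fix a \emph{net} $G_R\subseteq V$ for each scale $R$, such that:
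\begin{itemize}
\item $G_{2R}\subseteq G_R$;
\item the points of $G_R$ have pairwise distances larger than $\eta R$; and
\item every point of $V$ is within $2\eta R$ of a point of $G_R$.
\end{itemize}
To obtain these nets, we take a maximal separated set for $R=1$. We then repeatedly extend it maximally for the smaller scales, and repeatedly take maximal separated subsets for the larger ones.

A \emph{window} is a pair $(p,R)$ with $p\in G_R$. The agents in $\mathrm{Ball}(p,R)$ are \emph{inside} it, and the others are \emph{outside}.

\begin{definition}
A window $(p,R)$ with $N\ge1$ agents inside is \emph{available} if
\begin{description}
\item[(A1)] for some set $S$ of at most $k$ points, at most $kN$ outside agents are farther than $R/4$ from $S$; and
\item[(A2)] for some set $S'$ of at most $2k$ points, all outside agents are within $nR/k$ of $S'$.
\end{description}
We let $A(\vec x)$ be the set of centers of the available windows.
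\end{definition}

Availability is preserved if $R$ or $N$ increases, or if outside agents are deleted. The set $A(\vec x)$ is nonempty, since a window that contains all agents is available.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{An instance $\vec x$ in $(V,d)$.}
\ForEach{agent $i$}{
\eIf{$d(x_i,A(\vec x))>0$}{Open a facility at a point of $A(\vec x)$ nearest to $x_i$, breaking ties by a fixed order on $V$.\;}{Open a facility at $x_i$.\;}}
\caption{\wind}\label{m:wind}
\end{algorithm}

\begin{lemma}\label{l:enlarge}
Let $\vec y$ agree with $\vec x$, except possibly for agent $i$. Let $(p,R)$ be available in $\vec y$, and let $D=d(x_i,p)$. If $D\le R$, then $(p,R)$ is available in $\vec x$. If $D>R$, then $d(x_i,A(\vec x))\le D/3$.
\end{lemma}

\begin{proof}
If $D\le R$, changing $\vec y$ to $\vec x$ can only move an agent into the window.

Otherwise, take the scale $R'\in[3D,6D)$ and a point $p'\in G_{R'}$ with $d(x_i,p')\le2\eta R'\le D/3$. Then $\mathrm{Ball}(p',R')$ contains both $x_i$ and $\mathrm{Ball}(p,R)$. So $(p',R')$ has at least as many agents inside in $\vec x$ as $(p,R)$ has in $\vec y$. Moreover, each agent outside $(p',R')$ in $\vec x$ is outside $(p,R)$ in $\vec y$, at the same location. Hence $(p',R')$ is available in $\vec x$.
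\qed\end{proof}

Taking $\vec y=\vec x$ shows that Mechanism~\ref{m:wind} is well defined. Indeed, let $c_i=d(x_i,A(\vec x))>0$. Then
\begin{equation}\label{eq:level}
\text{every available window $(p,R)$ with $d(x_i,p)<3c_i$ has $R\ge c_i$.}
\end{equation}
As the nets are nested, the packing bound leaves finitely many such centers. So a nearest one exists.

\begin{theorem}\label{thm:doubling}
In a metric space of doubling dimension at most $\delta$, \wind\ (Mechanism~\ref{m:wind}) is deterministic, anonymous, strategyproof and $\eps$-dominating. It opens at most
$(1440/\eps)^\delta\,(2k+1)\,(\log(n/k)+2)$
facilities.
\end{theorem}

\begin{proof}
Anonymity is clear. All facilities lie in the closure of $A(\vec x)$, so the cost of agent $i$ is exactly $c_i=d(x_i,A(\vec x))$. If she deviates and produces $\vec y$, her cost is at least $d(x_i,A(\vec y))$. By Lemma~\ref{l:enlarge}, this is at least $c_i$. So the mechanism is strategyproof.

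\smallskip\noindent{\em Approximation.}
Fix a set $S$ of at most $k$ points. Let $s=c(\vec x,S)$, and let $\sigma$ be the $(k+1)$-st largest entry of $s$. Consider a scale $R\ge k\sigma/n$. Every window of this scale satisfies (A2), as we see by adding to $S$ the locations of the $k$ farthest agents.

For $z\in S$, let $Z$ be the set of agents within $R/4$ of $z$. Suppose that some $i\in Z$ has $c_i>2\eta R$, and take $p\in G_R$ within $2\eta R$ of $x_i$. The window $(p,R)$ contains $Z$ and is not available. So (A1) fails, which implies $k|Z|<u_s(R/4)$. Summing over such $z$, and adding the agents farther than $R/4$ from $S$, we get
\[u_c(2\eta R)\le2u_s(R/4).\]
For $r>4\eta k\sigma/n$, we choose $R$ with $2\eta R\le r<4\eta R$, and obtain $u_c(r)\le2u_s(r/(16\eta))$. Moreover, $tk\sigma/n\le\min\{t,k\}\sigma\le\Top_t(s)$. By Observation~\ref{obs:tail},
\[\Top_t(c)\le(4\eta+32\eta)\,\Top_t(s)=\eps\,\Top_t(s).\]

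\smallskip\noindent{\em Number of facilities.}
Agents at the same location open the same facility, so we may assume that there are more than $2k+1$ locations. Let $r^*>0$ be the infimum of the radii with which $2k+1$ balls can cover the agents. If $(p,R)$ is available, then by (A2), all agents are within $nR/k$ of $S'\cup\{p\}$. So $R\ge kr^*/n$. In particular, $A(\vec x)$ lies in a single net and is closed, so all facilities belong to it.

We first bound the number of available windows of any one scale $R$. Let $(p_0,R)$ be one with the fewest agents inside, say $N_0$, and let $S$ witness (A1) for it. At most $(k+1)(8/\eta)^\delta$ points of $G_R$ are within $2R$ of $S\cup\{p_0\}$. Every other available window contains at least $N_0$ agents, all farther than $R$ from $S\cup\{p_0\}$. There are at most $kN_0$ such agents, and each is inside at most $(4/\eta)^\delta$ windows of scale $R$. So at most $(2k+1)(8/\eta)^\delta$ windows of scale $R$ are available. We use this bound for the at most $\log(n/k)+1$ scales in $[kr^*/n,r^*]$.

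It remains to count the facilities at centers of available windows of scale at least $r^*$. Cover the agents by $2k+1$ balls of radius $2r^*$. Fix one ball, and let $D$ be the largest cost of an agent in it.
\begin{description}
\item[Case 1:] $D\le8r^*$. The facilities in question that these agents open lie in a ball of radius $10r^*$. Their pairwise distances exceed $\eta r^*$.
\item[Case 2:] $D>8r^*$. All these agents have cost at least $D-4r^*>D/2$. By \eqref{eq:level}, their facilities have pairwise distances larger than $\eta D/2$. They lie in a ball of radius $D+2r^*<5D/4$.
\end{description}
In both cases, there are at most $(40/\eta)^\delta=(1440/\eps)^\delta$ such facilities per ball. Adding the two counts completes the proof.
\qed\end{proof}

\section{The Number of Facilities is Optimal}

For fixed $\eps$ and $\delta$, both mechanisms open $O(k\log(2n/k))$ facilities. The next proposition shows that this order is necessary already on the line. Incentives play no role in it.

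\begin{proposition}\label{pr:lower}
Let $\rho\ge1$, $L=\lfloor12\rho\rfloor+1$ and $J=\lfloor\log(n/k)/(2\log L)\rfloor$. There is an instance with $n$ agents on the line for which every $\rho$-dominating set has at least $\lfloor k/2\rfloor J/2$ points.
\end{proposition}

\begin{proof}
We use $m=\lfloor k/2\rfloor$ copies of a gadget, with origins $0,10,20,\ldots$. For $j=0,\ldots,J$, group $j$ of a copy has $L^{2j}$ agents at offset $L^{-j}$ from its origin. This uses at most $2mL^{2J}\le n$ agents. The remaining agents join group $J$ of the first copy.

Fix $j<J$ and $t=mL^{2j}$. Let $S$ contain the origin and the location of group $j$ in each copy. Under $S$, the groups $i<j$ have total cost at most $m\sum_{i<j}L^i\le2mL^{j-1}$. Every other agent has cost at most $L^{-j-1}$. So $\Top_t(c(\vec x,S))\le3mL^{j-1}$.

Suppose that in at least $m/2$ copies, a set $F$ has no point within $L^{-j}/2$ of group $j$. Then
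\[\Top_t(c(\vec x,F))\ge mL^j/4>3\rho mL^{j-1},\]
so $F$ is not $\rho$-dominating. These neighborhoods of the groups are pairwise disjoint. Hence a $\rho$-dominating set has at least $mJ/2$ points.
\qed\end{proof}

\section{One Extra Facility Suffices for a Bounded Approximation Ratio}
\label{s:extra}

We return to the line. In this section and in Appendix~\ref{app}, cells are \emph{open} intervals, so the midpoint of a cell belongs to neither of its halves. We let $X$ be the set of reported locations, and identify the agents with their locations.

The idea is to let the agents outside a cell decide whether its midpoint can be afforded. The only agents inside who can block the midpoint are those who have no use for it.

Let $J$ be a half of a cell $I$. A set is \emph{$J$-coverable} if it is contained in a union of at most $k-1$ sets, each of which has diameter less than $|J|/6$ or equals $I\setminus J$. An agent in $I$ \emph{claims} an endpoint of $I$ if she is within $|I|/4$ of it. We let $W(J)$ consist of $X\setminus I$ and of the agents who claim the endpoint of $I$ that is not an endpoint of $J$. Note that $W(J)\subseteq X\setminus J$.

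\begin{definition}
A cell $J$ is \emph{active} if $X\setminus J$ is $J$-coverable. A cell $I$ is \emph{unlocked} if
\begin{description}
\item[(U1)] $I$ is active and neither of its endpoints is claimed; or
\item[(U2)] $W(J)$ is $J$-coverable for some half $J$ of $I$.
\end{description}
Otherwise, $I$ is \emph{locked}. The \emph{home} of an agent is the longest locked cell containing her, if there is one.
\end{definition}

The definitions imply that for each half $J$ of $I$,
\begin{equation}\label{eq:chain}
J\text{ is active}\ \Longrightarrow\ I\text{ is unlocked}\ \Longrightarrow\ I\text{ is active}.
\end{equation}
All sufficiently long cells are active, and hence unlocked. So an agent who lies in a locked cell has a home.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{An instance on the line, with set of locations $X$.}
\ForEach{$z\in X$}{
\eIf{$z$ has a home $I$}{Assign $z$ to the nearer endpoint of $I$. In case of a tie, use the endpoint that $I$ shares with its parent.\;}{Assign $z$ to her own location.\;}}
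Open a facility at each point to which an agent is assigned.\;
\caption{\extra}\label{m:extra}
\end{algorithm}

\begin{observation}\label{obs:locked}
No facility lies in a locked cell.
\end{observation}

Indeed, a cell that contains an endpoint of a home properly contains that home, and is therefore unlocked. An agent without a home lies in no locked cell.

The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{l:count}
\extra\ opens at most $k+1$ facilities.
\end{lemma}

\begin{theorem}\label{thm:extra}
\extra\ (Mechanism~\ref{m:extra}) is deterministic, anonymous and strategyproof, and opens at most $k+1$ facilities. Against the optimum with $k$ facilities, its approximation ratio is at most $12$ for the maximum cost and at most $6n$ for the social cost.
\end{theorem}

\begin{proof}
For strategyproofness, it suffices to consider an agent $z$ with a home $I=(a,b)$. A deviation produces a set $X'\supseteq X\setminus\{z\}$.
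\begin{description}
\item[Case 1:] $z$ claims no endpoint of $I$. Then $X'$ contains all locations of $X$ that are outside $I$ or claim an endpoint of $I$. So (U1) and (U2) still fail, and $I$ remains locked. By Observation~\ref{obs:locked}, $z$ does not gain.
\item[Case 2:] $z$ claims an endpoint, say $a$. Let $J=(a,m)$ be her half of $I$. By \eqref{eq:chain}, $J$ is not active for $X$. Since $X\setminus J\subseteq X'\setminus J$, it is not active for $X'$ either, so it is locked. By Observation~\ref{obs:locked}, the new cost of $z$ is at least $\min\{z-a,m-z\}=z-a$, so she does not gain.
\end{description}

For the approximation ratio, partition $X$ into at most $k$ groups so as to minimize the largest group diameter $w$. Then $w$ is twice the optimal maximum cost, and at most the optimal social cost. We show that an agent $z$ with home $I$ has cost at most $6w$.

This is clear if $|I|\le12w$. It is also clear if her group is not contained in $I$, since then an endpoint of $I$ is within $w$ of her. In the remaining case, her group lies in $I$ and has diameter less than $|I|/12$. Its members cannot claim both endpoints, so it is disjoint from $W(J)$ for some half $J$ of $I$. The other groups then show that $W(J)$ is $J$-coverable. So $I$ is unlocked, a contradiction.
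\qed\end{proof}

\appendix

\section{The Proof of Lemma~\ref{l:count}}
\label{app}

We select one assigned agent, a \emph{representative}, for each facility, so that the representatives are far apart. We then count them using a shortest occupied active cell.

We may assume that $|X|\ge k+2$. Then all sufficiently short occupied cells are inactive. Let $\ell$ be the minimum length of an occupied active cell.

\smallskip\noindent{\bf Blocks.}
An occupied cell is \emph{terminal} if it is active and has no occupied active half. It is a \emph{remainder} if it is inactive and the other half of its parent is occupied and active. We call both types \emph{blocks}. Blocks have length at least $\ell$, and by \eqref{eq:chain}, they are pairwise disjoint.

By descending through the active cells that contain an agent, we see that an agent in no block lies at $0$ or at the midpoint of a cell with an occupied active half. Such an agent has no home, and her location is a multiple of $\ell$.

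\begin{observation}\label{obs:cover}
Suppose that $I$ has an inactive half $H$, and that a set $Y\supseteq X\setminus I$ is $J$-coverable for some half $J$ of $I$. Then every point of $Y\cap I$ is at distance less than $|I|/12$ from an agent outside $I$.
\end{observation}

To see this, note that the cover must have $k-1$ sets that meet $X\setminus I$. Otherwise, those that do, together with $I\setminus H$, would show that $H$ is active. So every set of the cover meets $X\setminus I$, and hence has diameter less than $|I|/12$.

\begin{lemma}\label{l:block}
Every block $I$ has the following properties.
\begin{description}
\item[(i)] An agent in $I$ within $|I|/6$ of an endpoint of $I$ is assigned to that endpoint.
\item[(ii)] The facilities used by the agents in $I$ have representatives in $I$ with pairwise distances at least $|I|/6$.
\item[(iii)] These agents use at most three facilities. If they use three, some agent who claims an endpoint of $I$ is at distance less than $|I|/12$ from an agent outside $I$.
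\end{description}
\end{lemma}

\begin{proof}
Let $I=(a,b)$ have midpoint $m$. By \eqref{eq:chain}, all cells that properly contain $I$ are unlocked.
\begin{description}
\item[Case 1:] $I$ is a remainder. Then $I$ is the home of its agents. Let $J$ be the active half of its parent, and apply Observation~\ref{obs:cover} to the parent with $Y=X\setminus J$. It shows that all agents in $I$ are within $|I|/6$ of the endpoint shared with the parent. So they all use that endpoint.

\item[Case 2:] $I$ is terminal and locked. Again, $I$ is the home of its agents. Since (U1) fails, some agent claims an endpoint, say $a$. Any agent assigned to $b$ is at least $|I|/4$ away from her.

\item[Case 3:] $I$ is terminal and unlocked. Its occupied halves are inactive, so they are homes. Thus an agent who claims an endpoint of $I$ is assigned to it, and all other agents in $I$ are assigned to $m$. This gives (i). The rest is clear if only one facility is used, or only $a$ and $b$. Otherwise, an endpoint is claimed, so (U2) holds.

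Suppose that exactly $a$ and $m$ are used (the case of $m$ and $b$ is symmetric). By (U2), $X\setminus I$ is $(a,m)$-coverable. Since $(a,m)$ is inactive, there is an agent in $[m,b)$. She uses $m$, and is at least $|I|/4$ away from any agent who claims $a$.

Finally, suppose that $a$, $m$ and $b$ are all used, so that both halves are inactive. By symmetry, we may assume that $W(J)$ is $J$-coverable for $J=(m,b)$. By Observation~\ref{obs:cover}, each agent who claims $a$ is at distance less than $|I|/12$ from an agent outside $I$, and hence from $a$. This gives (iii). Since $J$ is inactive, $X\setminus J\ne W(J)$, so there is an agent in $(a+|I|/4,m]$. Together with one agent claiming each endpoint, she gives (ii).\qed
\end{description}
\end{proof}

\noindent{\bf Counting the Representatives.}
Take two agents at distance less than $\ell/6$ that are not in a common block. Block endpoints, and the locations of agents in no block, are multiples of $\ell$. So there is a unique multiple $e$ of $\ell$ weakly between the two agents. Each of them either lies at $e$ and has no home, or lies in a block with endpoint $e$. By Lemma~\ref{l:block}(i), both are assigned to $e$.

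For each facility, we keep any one of its representatives from Lemma~\ref{l:block}(ii), or an agent in no block who uses it. By the previous paragraph, the representatives we keep have pairwise distances at least $\ell/6$.
\begin{description}
\item[Case 1:] For some occupied cell $J$ of length $\ell$, the set $X\setminus J$ is covered by $k-1$ sets of diameter less than $\ell/6$.

Then at most $k-1$ representatives lie outside $J$. The cell $J$ is active, and it is terminal by the choice of $\ell$. If its agents use three facilities, then by Lemma~\ref{l:block}(iii) and the argument above, an agent outside $J$ also uses one of them. We keep a representative outside $J$ for that facility. So at most two representatives lie in $J$, and there are at most $k+1$ in total.

\item[Case 2:] There is no such cell.

Take an occupied active cell $J$ of length $\ell$, with parent $I$. The cover of $X\setminus J$ must use the set $I\setminus J$. So $X\setminus I$ is covered by $k-2$ sets of diameter less than $\ell/6$, and at most $k-2$ representatives lie outside $I$.

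It follows that both halves of $I$ are active, so the occupied ones are terminal. An occupied half does not satisfy (U2), as otherwise Case~1 would apply to it. Hence it either satisfies (U1), and its agents use only its midpoint, or it is locked, and they use only its endpoints. So apart from the midpoint of $I$, the agents in $I$ use at most one facility per half. There are at most $(k-2)+3=k+1$ facilities in total.\qed
\end{description}

\end{document}
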